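\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\cala{{\cal A}}
\def\calb{{\cal B}}
\def\calc{{\cal C}}
\def\cald{{\cal D}}
\def\cals{{\cal S}}
\def\K{{\mathbb K}}
\def\Tor{{\mathrm{Tor}}}
\def\Ext{{\mathrm{Ext}}}
\def\Hom{{\mathrm{Hom}}}
\def\pf{\noindent\underbar{Proof}. }

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{corollary}{COROLLARY}

\begin{document}

\begin{center}
{\large\bf KOSZUL HOMOGENEOUS ALGEBRAS\\ FROM PROJECTIVE SCHEMES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A graded algebra generated in degree 1 has a homogeneous dual of every degree $N$. We prove that this dual is Koszul as soon as the algebra is a quotient of a quadratic Koszul algebra with syzygies in sufficiently low degrees. Every projective scheme therefore gives Koszul homogeneous algebras of all large degrees. We also obtain Calabi-Yau algebras of every degree $N\geq 3$ and every odd dimension $2q+1\geq 3$: a Koszul one with $n$ generators and symmetric relations exists if and only if $n(N-1)\geq qN+1$.
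\end{abstract}

\section{Introduction and Preliminaries}

The purpose of this paper is to construct Koszul homogeneous algebras of degree $N\geq 3$, in the sense of \cite{B}, \cite{BDW}, out of projective geometry. The exactness of a Koszul complex will always be proved by testing it on a quotient algebra, by means of the following lemma. Here and below $\K$ is an arbitrary field and graded algebras are connected. The lemma is modelled on the change of rings arguments for quadratic algebras in \cite[Chapter 2, Section 5]{PP}.

\begin{lemma}
Let $\cala$ be a graded algebra and let $\calb=\cala/J$ with $J$ a graded ideal living in positive degrees. Let $P=(\cdots\rightarrow P_1\rightarrow P_0=\cala)$ be a complex of graded free left $\cala$-modules, with $P_k$ generated in positive degrees for $k\geq 1$. Assume that $H_0(P)=\K$, $H_1(P)=0$ and
\[
H_k(\calb\otimes_\cala P)=0\quad\mbox{for } k\geq 2 .
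\]
Then $P$ is a resolution of $\K$. Moreover $J\simeq G\otimes\cala$ as a right $\cala$-module, where $G=H_1(\calb\otimes_\cala P)$.
\end{lemma}

\pf Set $G=J/J\cala_{>0}$ and choose a minimal free cover $G\otimes\cala\rightarrow J$. Assume by induction that the $H_k(P)$, $k\geq 1$, vanish in degrees $<m$. In these degrees $P$ computes $\Tor^\cala(\calb,\K)$, so
\[
\Tor_1^\cala(J,\K)=\Tor_2^\cala(\calb,\K)=H_2(\calb\otimes_\cala P)=0
\]
in degrees $<m$. By Nakayama's lemma $G\otimes \cala\rightarrow J$ is bijective in degrees $<m$. For $k\geq 1$ the degree $m$ part of $J\otimes_\cala P_k$ involves only these degrees of $J$, so it coincides with that of $G\otimes P_k$. Since $G$ lives in positive degrees, we get
\[
H_k(J\otimes_\cala P)_m=(G\otimes H_k(P))_m=0\quad\mbox{for } k\geq 2 .
\]
The exact sequence $0\rightarrow J\otimes_\cala P\rightarrow P\rightarrow\calb\otimes_\cala P\rightarrow 0$ gives $H_k(P)_m=0$ for $k\geq 2$, which completes the induction. Finally $G=\Tor_1^\cala(\calb,\K)=H_1(\calb\otimes_\cala P)$.~$\square$\\

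Quadratic Koszul algebras are abundant in algebraic geometry: by a theorem of Backelin \cite{Ba}, made effective in \cite{ERT}, every projective scheme has a Koszul coordinate ring. Berger, Dubois-Violette and Wambst \cite{BDW} single out algebraic geometry as one of the subjects in which Koszulity in higher degree should be explored. Examples have nevertheless remained scarce, as is stressed in \cite{K1}. Most of the known ones are monomial, or have very few relations \cite{MV}, or have global dimension at most 3, like the cubic regular algebras of \cite{AS} and the Yang-Mills algebra \cite{CDV}. The main other examples are the antisymmetrizer algebras of \cite{B} with their super and Hecke analogues \cite{HKL}. They provide the only Gorenstein examples of finite global dimension $>3$ that we know in the literature. The antisymmetrizer algebra is Gorenstein of global dimension $2q+1$ when it has $qN+1$ generators \cite{BM}, \cite{DV}.\\

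Let $\nu(2j)=jN$ and $\nu(2j+1)=jN+1$. For a graded algebra $\cald$ generated in degree 1, consider the $N$-homogeneous algebra with space of generators $\cald_1^\ast$ and space of relations $\cald_N^\ast$. Our main result, Theorem 1, says that this algebra is Koszul whenever $\cald$ is a quotient of a quadratic Koszul algebra $\calc$ such that $\Tor_i^\calc(\K,\cald)$ lives in degrees $\leq\nu(i+1)$ for all $i$. For instance, if $X\subset \mathbb P(E)$ is a projective variety over an algebraically closed field, then
\[
T(E)/(v^N : v \mbox{ in the cone over } X)
\]
is Koszul as soon as $N$ is at least the regularity of the ideal of $X$. For $N=2$ the theorem is classical \cite[Chapter 2, Section 5]{PP}. The antisymmetrizer algebras are the case where $\cald=\calc$ is an exterior algebra. Our treatment of the case $\cald=\calc$ uses distributive lattices, as in \cite{B} and \cite{HKL}.\\

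Artinian Gorenstein rings then lead to Calabi-Yau algebras, and Theorem 4 determines exactly for which degree, dimension and number of generators there is a Koszul one with symmetric relations. A simple example is the algebra generated by $x_1,\dots,x_n$ subject to the identity
\begin{equation}
(t_1x_1+\dots+t_nx_n)^N=t_1^Nx_1^N+\dots+t_n^Nx_n^N
\label{dream}
\end{equation}
in central indeterminates $t_\lambda$. It is always Koszul of finite global dimension, and it is Calabi-Yau when $N$ divides $n+1$. For $(N,n)=(3,2)$ it is one of the cubic algebras of \cite{AS}. For $(N,n)=(4,3)$ it has dimension 5 and belongs to a family with 28 moduli. We do not obtain new regular algebras of polynomial growth. Kabbaj \cite{K2} has proved that for $N\geq 3$ there are no Koszul ones besides those of \cite{AS}.\\

The paper is organized as follows.\\
Section 2 introduces the $N$-dual of a graded algebra and attaches an $N$-complex to each graded module.\\
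Section 3 contains the main theorem and its application to projective schemes. We also show there that the Koszul $N$-complex of \cite{BDW} is, for these algebras, acyclic from degree $N$ on.\\
Section 4 deals with central extensions and generalized Clifford algebras.\\
Section 5 is devoted to the Calabi-Yau property.\\
The one combinatorial lemma that we need is proved in the appendix.\\

Our notation follows \cite{BDW}. The space $E$ has finite dimension $n$, and $(x_\lambda)$, $(a^\lambda)$ are dual bases of $E$ and $E^\ast$. For $R\subset E^{\otimes N}$, $N\geq 2$, we write $\cala=A(E,R)=T(E)/(R)$ and $\cala^!=A(E^\ast,R^\perp)$. The Koszul $N$-complex $K(\cala)$ has terms $\cala\otimes(\cala^!_s)^\ast$ and generalized homology ${}_pH_s=\mathrm{Ker}(d^p)/\mathrm{Im}(d^{N-p})$. The Koszul complex is its contraction with terms $\cala\otimes(\cala^!_{\nu(k)})^\ast$. One calls $\cala$ {\sl Koszul} if this complex resolves $\K$. This holds if and only if each $\Tor_k^\cala(\K,\K)$ is concentrated in degree $\nu(k)$ (\cite{B}, \cite[Proposition 3]{BDW}). Shifts are defined by $M(-j)_s=M_{s-j}$, and $\cals$ denotes the symmetric algebra of $E^\ast$.

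\section{The $N$-dual of a graded algebra}

Let $\cald$ be a graded algebra generated by $\cald_1=E^\ast$. Transposing the multiplication identifies $\cald_s^\ast$ with a subspace of $E^{\otimes s}$. We call
\[
\cald^{[N]}=A(E,\cald_N^\ast)
\]
the {\sl $N$-dual} of $\cald$. It is $\cald^!$ when $\cald$ is $N$-homogeneous. In general $\cald$ is a quotient of $(\cald^{[N]})^!$.\\

Write $\cala=\cald^{[N]}$ and $\xi=\sum_\lambda x_\lambda\otimes a^\lambda$. In $T(E)\otimes\cald$ the power $\xi^N$ is the canonical element of $\cald_N^\ast\otimes\cald_N$, so $\xi^N=0$ in $\cala\otimes\cald$. By a $\cald$-module we mean a graded left module $M=\oplus_{s\geq 0}M_s$ with finite-dimensional components. Its graded dual is a right module, by $(ua)(m)=u(am)$. Right multiplication by $\xi$ defines an $N$-complex $K_\cald(M)$ of free left $\cala$-modules:
\[
K_\cald(M)_s=\cala\otimes M_s^\ast,\qquad d(b\otimes u)=\sum_\lambda bx_\lambda\otimes ua^\lambda .
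\]
We place $M_s^\ast$ in degree $s$, so that $d$ preserves the total degree. Let $P_\cald(M)$ be the ordinary complex with terms
\[
P_\cald(M)_k=\cala\otimes M^\ast_{\nu(k)},\qquad k\geq 0,
\]
and differential $d$ for $k$ odd, $d^{N-1}$ for $k$ even. Then $M\mapsto P_\cald(M)$ is an exact contravariant functor.\\

If $\cald$ is a quotient of a graded algebra $\calc$ generated by $\calc_1=E^\ast$, then $\cald_N^\ast\subset\calc_N^\ast$. Hence $\calc^{[N]}$ is a quotient of $\cald^{[N]}$, and for every $\cald$-module $M$
\begin{equation}
\calc^{[N]}\otimes_{\cald^{[N]}}P_\cald(M)=P_\calc(M).
\label{base}
\end{equation}

The complex $P_\cald(\cald)$ is a subcomplex of the Koszul complex of $\cala$. It ends with $\cala\otimes\cald_N^\ast\rightarrow\cala\otimes E\rightarrow\cala$, so it always has $H_0=\K$ and $H_1=0$. We say that $\cald$ is {\sl $N$-exact} if $P_\cald(\cald)$ is a resolution of $\K$.

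\begin{proposition}
If $\cald$ is $N$-exact, then $\cala=\cald^{[N]}$ is Koszul with Koszul complex $P_\cald(\cald)$. One has $\Ext^k_\cala(\K,\K)=\cala^!_{\nu(k)}=\cald_{\nu(k)}$, and the Hilbert series of $\cala$ is the inverse of
\[
\sum_{j\geq 0}\left(\dim\cald_{jN}\;t^{jN}-\dim\cald_{jN+1}\;t^{jN+1}\right).
\]
\end{proposition}

\pf The resolution $P_\cald(\cald)$ is minimal and its $k$-th term is generated in degree $\nu(k)$. So $\cala$ is Koszul. The Koszul complex is then a minimal resolution containing $P_\cald(\cald)$, and the two coincide by dimension. The last assertion follows by taking Euler characteristics.~$\square$

\section{Koszulity of the $N$-dual}

In this section $\calc$ is a quadratic Koszul algebra with $\calc_1=E^\ast$.

\begin{lemma}
Let $M$ be a $\calc$-module and let $r\geq 0$. Assume that $\Tor_i^\calc(\K,M)$ lives in degrees $\leq\nu(i+r)$ for all $i\geq 0$. Then $H_k(P_\calc(M))=0$ for $k>r$.
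\end{lemma}

\pf We first show that, for $j\geq 0$ and $k\geq 1$,
\begin{equation}
H_k(P_\calc(\calc(-j)))=0\quad\mbox{if } \nu(k-1)\geq j .
\label{free}
\end{equation}
The terms of index $k-1$, $k$, $k+1$ of this complex are the terms of $K_\calc(\calc)$ of degrees
\[
s'=\nu(k-1)-j\geq 0,\qquad s=\nu(k)-j,\qquad s'+N .
\]
By Lemma 3 (see the appendix), $K_\calc(\calc)$ is a direct sum of strings $\K\stackrel{=}{\rightarrow}\cdots\stackrel{=}{\rightarrow}\K$, each of which has $N$ terms or ends in degree 0. Consider a string with a term in degree $s$. If it reaches degree $s'$, that term is mapped injectively. Otherwise its lowest degree lies in the interval $(s',s]$. It then has $N$ terms, so it has a term in degree $s'+N$, and the term of degree $s$ consists of boundaries. This proves (\ref{free}).

Now cut the minimal free resolution of $M=M^0$ into exact sequences $0\rightarrow M^{i+1}\rightarrow F^i\rightarrow M^i\rightarrow 0$. They give exact sequences
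\[
H_{k+i+1}(P_\calc(M^{i+1}))\longrightarrow H_{k+i}(P_\calc(M^i))\longrightarrow H_{k+i}(P_\calc(F^i)).
\]
The module $F^i$ is generated in degrees $\leq\nu(i+r)$, so for $k>r$ the last space is zero by (\ref{free}). Thus $H_k(P_\calc(M))$ is a quotient of $H_{k+i}(P_\calc(M^i))$ for every $i$. The latter lives in total degrees $\geq\nu(k+i)$, and these tend to infinity with $i$.~$\square$

\begin{theorem}
Let $\calc$ be a quadratic Koszul algebra and let $\cald=\calc/I$, where $I$ is a graded ideal living in degrees $\geq 2$. Assume that
\begin{equation}
\Tor_i^\calc(\K,\cald)\ \mbox{ lives in degrees }\leq\nu(i+1)\ \mbox{ for all } i\geq 1 .
\label{hyp}
\end{equation}
Then $\cald$ is $N$-exact. In particular $\cald^{[N]}$ is a Koszul homogeneous algebra of degree $N$, with Betti numbers $\dim\cald_{\nu(k)}$.
\end{theorem}

\pf Lemma 2 with $r=1$ gives $H_k(P_\calc(\cald))=0$ for $k\geq 2$. In view of (\ref{base}), Lemma 1 applies to $\cala=\cald^{[N]}$, $\calb=\calc^{[N]}$ and $P=P_\cald(\cald)$.~$\square$\\

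For $i=1,2,3,4,\dots$ the bounds in (\ref{hyp}) are $N$, $N+1$, $2N$, $2N+1,\dots$ They hold for every $N$ when $I=0$. They hold for all large $N$ when $\calc$ is noetherian of finite global dimension, since $\Tor^\calc(\K,\cald)$ is then finite-dimensional. In the commutative case one has explicit bounds.

\begin{corollary}
Let $I\subset\cals$ be a graded ideal living in degrees $\geq 2$. Then $\cals/I$ is $N$-exact, and its $N$-dual is Koszul, in each of the following cases:\\
$(i)$ $I$ has Castelnuovo-Mumford regularity at most $N$;\\
$(ii)$ $I$ has a Gr\"obner basis consisting of forms of degrees at most $N/2$.
\end{corollary}

\pf In case $(i)$, $\Tor_i^\cals(\K,\cals/I)$ lives in degrees $\leq N+i-1\leq\nu(i+1)$ for $i\geq 1$. In case $(ii)$, the graded Betti numbers of $I$ are bounded by those of its initial ideal. The Taylor resolution of the latter shows that $\Tor_i^\cals(\K,\cals/I)$ lives in degrees $\leq iN/2\leq\nu(i+1)$.~$\square$\\

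If $\K$ is algebraically closed and $I$ is the ideal of a variety $X$ spanning $\mathbb P(E)$, then $(\cals/I)_N^\ast$ is spanned by the $v^{\otimes N}$ with $v$ in the cone over $X$. This gives the statement made in the introduction. (If $X$ does not span, one only adds free generators, which does not change $\Tor_k$ for $k\geq 2$.)

\begin{corollary}
For every projective scheme $X$ over $\K$ and every $N\geq 3$, there is a Koszul homogeneous algebra $\cala$ of degree $N$ such that $\oplus_j\Ext^{2j}_\cala(\K,\K)$ is a homogeneous coordinate ring of $X$.
\end{corollary}

\pf By \cite{Ba}, $X$ has a quadratic Koszul coordinate ring $\cald$. Take $\cala=\cald^{[N]}$. The even part of the Yoneda algebra of a Koszul homogeneous algebra is the subalgebra $\oplus_j\cala^!_{jN}$ of $\cala^!$ \cite{BM}, \cite{GMMZ}. By Proposition 1 it is the Veronese subring $\oplus_j\cald_{jN}$.~$\square$\\

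For $N\geq 3$, Proposition 2 of \cite{BDW} shows that $K(\cala)$ has homology in degree $N-1$ unless $R=0$ or $R=E^{\otimes N}$. For our algebras this is the last degree in which homology occurs.

\begin{proposition}
Under the assumptions of Theorem 1, the algebra $\cala=\cald^{[N]}$ satisfies ${}_pH_s(K(\cala))=0$ for all $s\geq N$ and $1\leq p\leq N-1$.
\end{proposition}

\pf The relations of $\cald$ have degrees $\leq N$, so $\cald_s=\cala^!_s$ for $s\geq N$. Hence $K_\cald(\cald)$ is a sub-$N$-complex of $K(\cala)$ which agrees with it in degrees $\geq N$.

Let $M=\cald(-j)$ with $1\leq j\leq N$. Since $\nu(i+1)+N=\nu(i+3)$, Lemma 2 gives $H_k(P_\calc(M))=0$ for $k\geq 4$. The last assertion of Lemma 1 provides an exact sequence
\[
0\rightarrow G\otimes P_\cald(M)\rightarrow P_\cald(M)\rightarrow P_\calc(M)\rightarrow 0
\]
with $G$ in positive degrees. By induction on the total degree, $H_k(P_\cald(M))=0$ for $k\geq 4$. For $k=2h$ this says that ${}_{N-1}H_{hN-j}(K(\cala))=0$, and every $s\geq N$ is of the form $hN-j$ with $h\geq 2$.

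The other values of $p$ follow by descending induction. If $p<N-1$ and $d^px=0$ with $x$ of degree $\geq N$, then $x=dy$ by the case just proved. As $d^{p+1}y=0$, we have $y\in\mathrm{Im}(d^{N-p-1})$, so $x\in\mathrm{Im}(d^{N-p})$.~$\square$\\

\noindent\underbar{Remark}. For $N\geq 3$ the first bound in (\ref{hyp}) cannot be raised by one. Take $\calc=\K\langle a,b\rangle$ and let $I$ be spanned by the words of length $\geq N$ other than $ab^{N-2}a$. Then $\Tor_1^\calc(\K,\cald)$ lives in degrees $\leq N+1$ and the higher $\Tor$ spaces vanish. The $N$-dual is $\cala=\K\langle x,y\rangle/(\rho)$ with $\rho=xy^{N-2}x$. It is not Koszul, because $\cala^!_{N+1}=0$ while $d^{N-1}(xy^{N-2}\otimes\rho)=0$.

\section{Central extensions}

For $N\geq 3$, a complete intersection of two forms of degree $N$ does not satisfy (\ref{hyp}) over $\cals$. The next theorem covers such equations. For $N=2$ it is the familiar duality between quadric sections and central extensions \cite{PP}, \cite{ST}.

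\begin{theorem}
Let $\cald$ be $N$-exact and let $f\in\cald_N$ be a central non-zero-divisor. Then $\cald'=\cald/(f)$ is $N$-exact. Its $N$-dual $\cala'$ has a central non-zero-divisor $z$ of degree $N$ such that $\cala'/(z)=\cald^{[N]}$.
\end{theorem}

\pf The sequence $0\rightarrow\cald(-N)\stackrel{f}{\rightarrow}\cald\rightarrow\cald'\rightarrow 0$ gives an exact sequence
\[
0\rightarrow P_\cald(\cald')\rightarrow P_\cald(\cald)\rightarrow P_\cald(\cald(-N))\rightarrow 0 .
\]
The last complex is $P_\cald(\cald)$ with the index raised by 2 and the total degree raised by $N$. Therefore $H_k(P_\cald(\cald'))=0$ for $k\geq 2$, and $H_1(P_\cald(\cald'))$ is one-dimensional, of degree $N$. By (\ref{base}) and Lemma 1, $\cald'$ is $N$-exact, and the kernel of $\cala'\rightarrow\cald^{[N]}$ is a free right $\cala'$-module on one generator $z$ of degree $N$.

The relations of $\cala'$ are the $\rho\in\cald_N^\ast$ with $\rho(f)=0$. We may thus normalize $z$ so that
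\begin{equation}
\rho=\rho(f)\,z\quad\mbox{in }\cala'\quad\mbox{for all }\rho\in\cald_N^\ast .
\label{rho}
\end{equation}
This means that $\xi^N=z\otimes f$ in $\cala'\otimes\cald$. Since $\xi$ commutes with $\xi^N$ and $f$ is central,
\[
\sum_\lambda(x_\lambda z-zx_\lambda)\otimes a^\lambda f=0 .
\]
The $a^\lambda f$ are linearly independent, so $z$ is central. It is a non-zero-divisor because $z\cala'$ is free on $z$.~$\square$

\begin{corollary}
With $\cald$ and $f$ as in Theorem 2, filter the algebra
\[
T(E)/(\rho-\rho(f) : \rho\in\cald_N^\ast)
\]
by the length of words. The associated graded algebra is the Koszul algebra $\cald^{[N]}$.
\end{corollary}

\pf By (\ref{rho}) this algebra is $\cala'/(z-1)$. If $b\neq 0$ has top homogeneous component $b_m$, then $(z-1)b$ has top component $zb_m$. So the associated graded algebra is $\cala'/(z)$.~$\square$\\

For $\cald=\cals$ this is Roby's generalized Clifford algebra of the form $f$ \cite{Ro}. The corollary exhibits it as a Poincar\'e-Birkhoff-Witt deformation in the sense of \cite{BG}, \cite{FV}.

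\section{Calabi-Yau homogeneous algebras}

From now on $N\geq 3$. Recall from \cite{G} that $\cala$ is {\sl Calabi-Yau of dimension} $\delta$ if it has a finite resolution by finitely generated projective bimodules, and if $\Ext^k_{\cala\otimes\cala^{op}}(\cala,\cala\otimes\cala)$ vanishes for $k\neq\delta$ and is isomorphic to the bimodule $\cala$ for $k=\delta$. A connected graded algebra with this property is Gorenstein of global dimension $\delta$.

\begin{theorem}
Let $\cald$ be a commutative $N$-exact algebra which is Artinian and Gorenstein with socle in degree $qN+1$, $q\geq 1$. Then $\cala=\cald^{[N]}$ is Koszul and Calabi-Yau of dimension $2q+1$.
\end{theorem}

\pf Set $\delta=2q+1$. By Proposition 1 and \cite[Theorem 4.4]{BM}, the bimodule $\cala$ has a free resolution with terms
\[
B_k=\cala\otimes\cald^\ast_{\nu(k)}\otimes\cala,\qquad 0\leq k\leq\delta .
\]
The differential on $B_k$ is $d_l-d_r$ for $k$ odd and $\sum_{i=0}^{N-1}d_l^{\,i}d_r^{\,N-1-i}$ for $k$ even. Here $d_l$ and $d_r$ move the first and the last tensor factor of $u\in\cald_s^\ast$ into the adjacent copy of $\cala$. As $u$ is a symmetric tensor,
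\[
d_l(b\otimes u\otimes c)=\sum_\lambda bx_\lambda\otimes ua^\lambda\otimes c,\qquad
d_r(b\otimes u\otimes c)=\sum_\lambda b\otimes ua^\lambda\otimes x_\lambda c .
\]

Let $w$ span $\cald^\ast_{qN+1}$. The Gorenstein condition says that $a\mapsto wa$ is a bijection from $\cald_s$ to $\cald^\ast_{qN+1-s}$ for every $s$. Identify the bimodule map
\[
\cala\otimes\cald_s^\ast\otimes\cala\rightarrow\cala\otimes\cala,\qquad 1\otimes u\otimes 1\mapsto u(a)\,b\otimes c,
\]
with $c\otimes wa\otimes b$. Since $\nu(k)+\nu(\delta-k)=qN+1$, this gives isomorphisms of bimodules
\[
\Hom_{\cala\otimes\cala^{op}}(B_k,\cala\otimes\cala)\simeq B_{\delta-k}.
\]
Composition with $d_l$ sends $c\otimes wa\otimes b$ to $\sum_\lambda c\otimes waa^\lambda\otimes x_\lambda b$. So the transpose of $d_l$ is $d_r$, and likewise the transpose of $d_r$ is $d_l$. The integers $k+1$ and $\delta-k$ have the same parity. Hence the transpose of $B_{k+1}\rightarrow B_k$ is, up to sign, the differential $B_{\delta-k}\rightarrow B_{\delta-k-1}$. The dual complex therefore has cohomology $\cala$ in degree $\delta$ and no other cohomology.~$\square$\\

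We say that $A(E,R)$ has {\sl symmetric relations} if $R$ consists of symmetric tensors, that is, if $R\subset\cals_N^\ast$.

\begin{theorem}
Let $N\geq 3$ and $q\geq 1$. Over any field, there exists a Koszul homogeneous algebra of degree $N$ with $n$ generators and symmetric relations which is Calabi-Yau of dimension $2q+1$ if and only if
\[
n(N-1)\geq qN+1 .
\]
\end{theorem}

\pf Let $\cala=A(E,R)$ be such an algebra, and let $I\subset\cals$ be generated by the annihilator of $R$ in $\cals_N$. Then $\cala^!_s=(\cals/I)_s$ for $s\geq N$. Since the global dimension is $2q+1$, this space is nonzero for $s=qN+1$ and zero for $s=qN+N$. So $\cals/I$ is Artinian. After extending scalars to an infinite field, $I$ contains a regular sequence of $n$ forms of degree $N$. The quotient by such a sequence vanishes in degrees $>n(N-1)$, which gives the inequality.

Conversely, assume the inequality and write
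\[
qN+1=c(N-1)+s,\qquad c\geq 0,\quad 2\leq s\leq N .
\]
Then $n-c\geq 1$, and $n-c\geq 2$ if $s=N$. For $m\geq 1$ and $e\geq 2$ consider the Artinian Gorenstein algebra
\[
\Gamma(m,e)=\K[y_1,\dots,y_m]/(y_iy_j,\ y_i^e-y_j^e\ (i\neq j),\ y_1^{e+1}),
\]
with Hilbert function $1,m,\dots,m,1$ and socle degree $e$. Computing with the Koszul complex on the $y_i$ shows that its $\Tor_i$ over $\K[y_1,\dots,y_m]$ lives in degrees $\leq i+e$. For $e\leq N-1$ and $i\geq 1$ this is at most $\nu(i+1)$. Define
\[
\cald^0=\left\{
\begin{array}{ll}
\Gamma(n-c,s) & \mbox{if } s\leq N-1,\\[2pt]
\K[y_0]/(y_0^2)\otimes\Gamma(n-c-1,N-1) & \mbox{if } s=N.
\end{array}\right.
\]
This algebra is Artinian Gorenstein, with $n-c$ generators and socle degree $s$. The polynomial extension $\cald^0[t_1,\dots,t_c]$ satisfies (\ref{hyp}) over the quadratic Koszul algebra $\cals$ in the first case, and over $\cals/(y_0^2)$ in the second. It is thus $N$-exact by Theorem 1. Applying Theorem 2 $c$ times shows that
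\[
\cald=\cald^0[t_1,\dots,t_c]/(t_1^N,\dots,t_c^N)
\]
is $N$-exact. It has $n$ generators and is Artinian Gorenstein with socle degree $s+c(N-1)=qN+1$. Theorem 3 concludes the proof.~$\square$\\

When equality holds in Theorem 4, the algebras come in large families.

\begin{corollary}
Let $f_1,\dots,f_n$ be a regular sequence of forms of degree $N$ in $n$ variables and let $\cald=\cals/(f_1,\dots,f_n)$. Then $\cald^{[N]}$ is Koszul, and its global dimension is the largest $k$ with $\nu(k)\leq n(N-1)$. If $N$ divides $n+1$, it is Calabi-Yau of dimension $2n+1-2(n+1)/N$.
\end{corollary}

\pf The algebra $\cals$ is $N$-exact by Theorem 1, hence so is $\cald$ by Theorem 2. It is Gorenstein with socle degree $n(N-1)$. Apply Proposition 1 and Theorem 3.~$\square$\\

These are analogues in degree $N$ of the regular graded Clifford algebras \cite{LB}. Taking for the $f_\lambda$ the $N$-th powers of the variables gives (\ref{dream}). Two such graded algebras are isomorphic exactly when the spans of the $f_\lambda$ are equivalent under $GL(E)$. For three ternary quartics the Hilbert function of $\cald$ is $1,3,6,10,12,12,10,6,3,1$. One obtains Calabi-Yau algebras of dimension 5 with Hilbert series
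\[
(1-3t+12t^4-12t^5+3t^8-t^9)^{-1},
\]
depending on $3\cdot 12-8=28$ parameters. The antisymmetrizer algebra of the same degree and dimension has 9 generators.\\

Gorenstein rings of positive dimension give Gorenstein algebras of infinite global dimension.

\begin{corollary}
Assume that $\K$ is infinite. Let $\cald$ be a commutative $N$-exact Gorenstein algebra of Krull dimension $c\geq 1$, with canonical module $\cald(hN+1)$, $h\in\mathbb Z$. Then $\cala=\cald^{[N]}$ has injective dimension $\delta=2h+c+1$. The space $\Ext^k_\cala(\K,\cala)$ is one-dimensional for $k=\delta$ and zero otherwise.
\end{corollary}

\pf The quotient of $\cald$ by a regular sequence of $c$ forms of degree $N$ is Artinian Gorenstein with socle degree $(h+c)N+1\geq N-1$. By Theorems 2 and 3 its $N$-dual is Gorenstein of global dimension $2(h+c)+1$. One obtains $\cala$ from it by factoring out a central non-zero-divisor $c$ times. By Rees' lemma, each step preserves the Gorenstein property and lowers the injective dimension by one.~$\square$\\

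For example, the canonical ring of a smooth non-hyperelliptic curve is Gorenstein with $c=2$ and $h=0$, and its ideal has regularity 4. For every $N\geq 4$ it therefore gives a Koszul Gorenstein algebra of degree $N$ and injective dimension 3.

\section{Appendix: a lemma on strings}

A {\sl string} is an $N$-complex of vector spaces consisting of copies of $\K$ in consecutive degrees, joined by identity maps.

\begin{lemma}
Let $\calc$ be a quadratic Koszul algebra. As an $N$-complex of vector spaces, $K_\calc(\calc)$ is a direct sum of strings, each of which has $N$ terms or has its lowest term in degree $0$.
\end{lemma}

\pf Fix the total degree $m$. Put $Q=\calc_2^\ast\subset E^{\otimes 2}$ and
\[
Q_i=E^{\otimes(i-1)}\otimes Q\otimes E^{\otimes(m-i-1)},\qquad 1\leq i\leq m-1 .
\]
For $0\leq s\leq m$ consider the subspaces of $E^{\otimes m}$
\[
X_s=\bigcap_{i>m-s}Q_i,\qquad Y_s=\sum_{p=1}^{m-s-N+1}Q_p\cap\dots\cap Q_{p+N-2},
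\]
an empty intersection being $E^{\otimes m}$. Then $X_s=E^{\otimes(m-s)}\otimes\calc_s^\ast$, and $Y_s$ is the kernel of the projection of $E^{\otimes m}$ onto $\calc^{[N]}_{m-s}\otimes E^{\otimes s}$. So the part of $K_\calc(\calc)_s$ of total degree $m$ is $X_s/(X_s\cap Y_s)$, and $d$ is induced by the inclusion $X_s\subset X_{s-1}$.

Since $\calc$ is Koszul, Backelin's criterion says that the $Q_i$ generate a distributive lattice. Equivalently, $E^{\otimes m}$ has a basis such that each $Q_i$ is spanned by a subset of it (\cite{PP}, Chapter 2, Theorem 4.1, and Chapter 1, Proposition 7.1). All the $X_s$ and $Y_s$ are then spanned by subsets of this basis. The $N$-complex thus splits into summands indexed by the basis vectors.

Let $e$ be a basis vector. Cut $\{1,\dots,m\}$ into intervals by separating $i$ from $i+1$ whenever $e\notin Q_i$. Let $\ell$ be the length of the last interval, with $\ell=0$ if $m=0$. Then $e\in X_s$ if and only if $s\leq\ell$. For such $s$, one has $e\in Y_s$ if and only if $\ell-s\geq N$ or one of the other intervals has length $\geq N$. Hence the summand indexed by $e$ is either zero or the string occupying the degrees
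\[
\max(0,\ell-N+1)\leq s\leq\ell .
\]
This proves the lemma.~$\square$

\end{document}
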